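\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf \textsc{A short proof of the scaling limit\\ of $k$-ary growing trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haas and Stephenson proved that the $k$-ary version of R\'emy's algorithm, rescaled by $n^{1/k}$, converges in probability to an explicit self-similar fragmentation tree for the Gromov-Hausdorff-Prokhorov topology. We give a short, self-contained proof, which yields almost sure convergence. We grow the discrete trees inside the fragmentation tree. One induction shows that they have the right law and that their edge-lengths are independent exponential variables, up to a common factor. The convergence then follows from a union bound.
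\end{abstract}

\noindent \emph{\textbf{Keywords:} R\'emy's algorithm, growing trees, fragmentation trees, scaling limits}

\medskip

\noindent \emph{\textbf{AMS subject classifications:}} 60F17, 60J80

\section{Introduction}

\noindent \textbf{The model.} Fix an integer $k\geq 2$ and define rooted trees $(T_n(k),n\geq 0)$ as follows.
\begin{itemize}
\item \textsc{Step $0$}: $T_0(k)$ is a single edge, joining the root to a leaf.
\item \textsc{Step $n$}: pick a uniform edge of $T_{n-1}(k)$, subdivide it with a new node, and attach $k-1$ new leaves to this node.
\end{itemize}
Thus $T_n(k)$ has $n$ internal nodes, $kn+1$ edges and $(k-1)n+1$ leaves. We give length $1$ to every edge and write $\mu_n(k)$ for the uniform probability on the leaves.

\bigskip

\noindent \textbf{Scaling limits.} The case $k=2$ is R\'emy's algorithm \cite{Rem85}, whose scaling limit is a multiple of the Brownian tree of Aldous \cite{Ald93}. For general $k$, the limit was found by Haas and Stephenson \cite{HS15} among the fragmentation trees of \cite{HM04}. Let
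\[
\s_k=\big\{\bs\in[0,1]^k: s_1+\dots+s_k=1\big\},\qquad \dd\bs=\dd s_1\cdots\dd s_{k-1}.
\]
The following is their main theorem, with convergence in probability replaced by almost sure convergence.

\begin{theo}\label{thmain}
There is a random compact $k$-ary $\R$-tree $\T_k$, with a probability measure $\mu_k$ carried by its leaves, such that
\[
\left(\frac{T_n(k)}{n^{1/k}},\mu_n(k)\right)\ \overset{\mathrm{a.s.}}{\underset{n\to\infty}{\longrightarrow}}\ (\T_k,\mu_k)
\]
for the Gromov-Hausdorff-Prokhorov (GHP) topology. The limit is the conservative fragmentation tree with index $-1/k$, no erosion, and dislocation measure
\[
\nu_k^{\downarrow}(\dd\bs)=\frac{(k-1)!}{k\,\Gamma(1/k)^{k-1}}\prod_{i=1}^k s_i^{1/k-1}\left(\sum_{i=1}^k\frac{1}{1-s_i}\right)\mathbf 1_{\{s_1\geq\dots\geq s_k\}}\,\dd\bs .
\]
\end{theo}

The proof in \cite{HS15} has two parts. The limit is identified by checking the hypotheses of the invariance principle for Markov branching trees \cite{HM12}. Convergence in probability is then derived from Chinese restaurant processes and a tightness estimate, which also rests on \cite{HM12}. Almost sure convergence is known as well. S\'enizergues \cite{Sen22} proved it for a large class of growing graphs, using his results on preferential attachment trees \cite{Sen21}, and described the limit by a gluing construction. It also follows from \cite{HS21}, where the limit is identified through a multi-type invariance principle. Our contribution is therefore the proof, which uses none of these results. Apart from the definitions in Section \ref{sec:background}, it needs only textbook probability.

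\bigskip

\noindent \textbf{Growing the trees inside their limit.} We start from the fragmentation tree and use independent random leaves to select increasing subtrees $R_n$ in it. One identity, (\ref{key}) below, gives the joint law of the shape and the edge-lengths of $R_n$. The shapes follow the growth algorithm, and the lengths become independent exponential variables when multiplied by a common factor of order $n^{1/k}$. The length of each path is thus nearly proportional to its number of edges, and the theorem follows. The limit is known from the outset, and no tightness estimate for the discrete trees is needed.

Several ingredients come from earlier work. The asymmetric measure $\nu$ below and the ordering of the edges are taken from \cite{HS15}. Pitman and Winkel \cite{PW09,PW15} embedded binary growth processes in fragmentation trees by ``bead splitting'', which is the model for our subtrees $R_n$. The construction by recursive gluing and the moment argument for compactness follow Rembart and Winkel \cite{RW18}. Ross and Wen \cite{RoWe18} proved almost sure convergence for another variant of R\'emy's algorithm by embedding it in its limit. The law of the edge-lengths goes back to \cite{Ald93} for $k=2$ and has an analogue for stable trees \cite{GH15}; for general $k$ it is a form of the line-breaking description in \cite{Sen22}. What we add is its direct computation in the fragmentation tree, which lets one argument give both the convergence and the dislocation measure.

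\bigskip

\noindent \textbf{Organization of the paper.} Section \ref{sec:background} contains definitions. In Section \ref{sec:limit} we construct the fragmentation tree of Theorem \ref{thmain}, and in Section \ref{sec:cv} we prove the convergence.

\bigskip

\textbf{Throughout, $k$ is fixed and $\alpha=1/k$. We write $T_n$, $\mu_n$ for $T_n(k)$, $\mu_n(k)$, and $[n]$ for $\{1,\dots,n\}$.}

\section{Background on $\R$-trees and fragmentation trees}
\label{sec:background}

An $\R$-tree is a metric space $(\T,d)$ in which any two points $x,y$ are joined by a unique arc $[[x,y]]$, isometric to a segment. Our trees have a root $\rho$. We put $ht(x)=d(\rho,x)$ and define $x\wedge y$ by $[[\rho,x]]\cap[[\rho,y]]=[[\rho,x\wedge y]]$. The degree of $x$ is the number of components of $\T\setminus\{x\}$, and leaves are the points of degree $1$ other than $\rho$. The tree is $k$-ary if all degrees lie in $\{1,2,k+1\}$ and the value $k+1$ occurs.

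Embed two compact rooted metric probability spaces isometrically in a common space, and take the largest of the distance between the roots, the Hausdorff distance between the sets and the Prokhorov distance $d_{\mathrm P}$ between the measures. The infimum over all embeddings is the distance $d_{\mathrm{GHP}}$. It makes the set of isometry classes of compact rooted measured $\R$-trees a Polish space \cite{EPW06,ADH}.

Let $\eta$ be a measure on the nonincreasing elements of $\s_k$, with $\eta(s_1=1)=0$ and $\int(1-s_1)\eta(\dd\bs)<\infty$. For a finite set $B$, let $\kappa_{\bs}$ be the law of the partition of $B$ obtained by colouring its elements independently with law $\bs$. The \emph{homogeneous fragmentation} with dislocation measure $\eta$ and no erosion \cite[Chapter 3]{BertoinBook} is the process $\Pi$ of partitions of $\N$, started from a single block, whose restriction to each $[n]$ is the following Markov chain. Blocks evolve independently, and a block $B$ splits into a partition $\pi\neq\{B\}$ at rate $\int\kappa_{\bs}(\pi)\eta(\dd\bs)$.

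Let $X_j(t)$ be the asymptotic frequency of the block of $\Pi(t)$ containing $j$. Let $\tau_{jl}$ be the time at which $j$ and $l$ separate, with $\tau_{jj}=\infty$. The self-similar fragmentation with index $-\alpha$ is obtained by running the block of $j$ on the clock $\int_0^tX_j(u)^\alpha\dd u$ \cite{BertoinSSF}. Its genealogy is the \emph{fragmentation tree} with index $-\alpha$ and dislocation measure $\eta$ (see \cite{HM04} and \cite[Section 3]{Steph13}). This is the complete rooted $\R$-tree, unique up to isometry, with points $(U_j)_{j\geq1}$ such that
\begin{equation}\label{deffrag}
ht(U_j\wedge U_l)=\int_0^{\tau_{jl}}X_j(t)^\alpha\,\dd t\quad\text{for all }j,l,\qquad\text{and}\qquad \bigcup_{j\geq 1}[[\rho,U_j]]\ \text{ is dense}.
\end{equation}
Its measure is the weak limit of $n^{-1}\sum_{j\leq n}\delta_{U_j}$.

\section{Construction and identification of the limit}
\label{sec:limit}

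We work with the measure
\[
\nu(\dd\bs)=\frac{\alpha}{\Gamma(\alpha)^{k-1}}\,\frac{1}{1-s_1}\prod_{i=1}^k s_i^{\alpha-1}\,\dd\bs
\]
on $\s_k$. Summing its density over the $k!$ permutations of the coordinates shows that its image by decreasing rearrangement is $\nu_k^\downarrow$.

\subsection{Preliminary computations}

Since $k\alpha=1$, Dirichlet's integral gives, for $a_1,\dots,a_k\geq0$,
\begin{equation}\label{dirichlet}
\int(1-s_1)\prod_{i=1}^k s_i^{a_i}\,\nu(\dd\bs)=\frac{\alpha}{\Gamma(\alpha)^{k-1}}\,\frac{\prod_{i=1}^k\Gamma(a_i+\alpha)}{\Gamma(1+a_1+\dots+a_k)}.
\end{equation}
It also shows that $s_1$ has density $\alpha x^{\alpha-1}(1-x)^{-1-\alpha}/\Gamma(1-\alpha)$ under $\nu$. Hence $\nu(s_1\leq x)=x^\alpha(1-x)^{-\alpha}/\Gamma(1-\alpha)$. In particular $\nu$ is infinite and, for $q>0$,
\[
\phi(q):=\int(1-s_1^q)\,\nu(\dd\bs)=\int_0^1qx^{q-1}\nu(s_1\leq x)\,\dd x=\frac{\Gamma(q+\alpha)}{\Gamma(q)}.
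\]

Take a Poisson process of atoms $(t,\bs)\in(0,\infty)\times\s_k$ with intensity $\dd t\,\nu(\dd\bs)$, and set
\[
M(t)=\prod_{\text{atoms }(u,\bs),\ u\leq t}s_1,\qquad Z(t)=\int_0^tM(u)^\alpha\,\dd u,\qquad \zeta=Z(\infty).
\]
Then $-\log M$ is a subordinator, $M(t)>0$ for all $t$, and $\E[M(t)^q]=e^{-t\phi(q)}$. The next lemma is the usual moment computation for exponential functionals \cite{BY05}.

\begin{lemma}\label{lem:moments}
For every real $q>0$ and integer $r\geq0$,
\[
\int_0^\infty\E\left[\frac{Z(t)^r}{r!}M(t)^q\right]\dd t=\frac{\Gamma(q)}{\Gamma(q+(r+1)\alpha)}\qquad\text{and}\qquad \E\left[\frac{\zeta^r}{r!}\right]=\frac{\Gamma(\alpha)}{\Gamma((r+1)\alpha)}.
\]
\end{lemma}

\begin{proof}
Write $Z(t)^r/r!$ as the integral of $\prod_{i=1}^rM(t_i)^\alpha$ over $0=t_0<t_1<\dots<t_{r+1}=t$. The ratios $M(t_{i+1})/M(t_i)$, $0\leq i\leq r$, are independent, and the $i$-th one appears with total exponent $q+(r-i)\alpha$. Integrating over the gaps $t_{i+1}-t_i$ gives $\prod_{i=0}^r\phi(q+i\alpha)^{-1}$, which telescopes. The second formula follows from the first, since $\zeta^r=r\int_0^\infty Z(t)^{r-1}M(t)^\alpha\,\dd t$ for $r\geq1$.
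\end{proof}

\subsection{The limiting tree}

\noindent\textbf{Spines.} A \emph{spine of mass $m$} is a segment of length $m^\alpha\zeta$, running from a \emph{base} to a \emph{tip}, on which each atom $(t,\bs)$ marks the point at distance $m^\alpha Z(t)$ from the base. The marked points are distinct and interior. They are dense in the spine because $\nu$ is infinite.

Generation $0$ consists of one spine of mass $1$, whose base is the root $\rho$. Recursively, at the point marked by $(t,\bs)$ on a spine of mass $m$, glue the bases of $k-1$ spines of the next generation, with masses
\[
mM(t-)s_i,\qquad i=2,\dots,k,
\]
each driven by a new independent Poisson process. We call these the \emph{directions} $2,\dots,k$ at the marked point. Direction $1$ is the continuation of the old spine. Let $(\T,d)$ be the completion of the union of all spines. Marked points have degree $k+1$, the other interior points of spines have degree $2$, and all remaining points have degree $1$. So $\T$ is a $k$-ary $\R$-tree.

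\bigskip

\noindent\textbf{Walkers.} Independently for each atom $(t,\bs)$ of each spine, draw i.i.d.\ colours $c_1,c_2,\ldots\in[k]$ with law $\bs$. \emph{Walker} $j$ starts from $\rho$ and follows its current spine up to the first atom with $c_j\neq1$. There it takes direction $c_j$, and repeats this on the new spine. Atoms with $c_j\neq1$ arrive at rate $\phi(1)\in(0,\infty)$, so the walker visits one spine in every generation.

Given the spines, the walkers are i.i.d. A walker on a spine leaves it at the atom $(t,\bs)$ in direction $i\geq2$ with probability $M(t-)s_i$. Therefore the mass of a spine is the conditional probability that a walker enters it, and the masses in each generation sum to $1$.

\begin{lemma}\label{lem:compact}
Let $\Lambda_g$ be the supremum of the lengths of the spines of generation $g$. Almost surely, $\sum_g\Lambda_g<\infty$ and $\T$ is compact.
\end{lemma}

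\begin{proof}
The masses in generation $1$ are less than $1$ and sum to $1$, so the sum of their squares has expectation $\beta<1$. By independence,
\[
\E\Big[\sum_{\text{spines of generation }g}(\text{length})^{2k}\Big]=\beta^g\,\E[\zeta^{2k}]<\infty .
\]
Thus $\E[\Lambda_g]\leq(\beta^g\E[\zeta^{2k}])^{1/(2k)}$ is summable, and each generation has finitely many spines longer than any given positive number. Given $\varepsilon>0$, choose $g\geq1$ with $\sum_{g'>g}\Lambda_{g'}\leq\varepsilon$. Let $K$ be the union of the initial spine, the spines of generation at most $g$ longer than $\varepsilon/g$, and their ancestors. This set is compact. The path from any point down to $K$ uses at most one spine per generation, so has length at most $2\varepsilon$. Hence $\T$ is totally bounded.
\end{proof}

By the lemma, the bases of the spines visited by walker $j$ converge to a point $U_j\in\T$. This point lies on no spine, so it is a leaf. Let $\mu$ be its conditional law given the spines. Then $\mu$ is carried by the leaves and, by the law of large numbers, almost surely
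\begin{equation}\label{empirical}
\frac1n\sum_{j=1}^n\delta_{U_j}\longrightarrow\mu\quad\text{weakly}.
\end{equation}

\begin{prop}\label{prop:frag}
$(\T,\mu)$ is a fragmentation tree with index $-\alpha$ and dislocation measure $\nu_k^\downarrow$.
\end{prop}

\begin{proof}
Let each walker run through the Poisson time of its current spine at unit speed. Its successive visits last i.i.d.\ exponential times, so its route is defined for all $t\geq0$. Let $\Pi(t)$ be the partition that groups the walkers lying on the same spine at time $t$.

Restrict $\Pi$ to $[n]$. Different blocks occupy different spines, and the coloured atoms ahead of them form independent Poisson processes, independent of the past. A block $B$ is affected only by the atoms at which it is not entirely coloured $1$. These arrive at the finite rate $\phi(\#B)$, and divide $B$ according to colour. So $B$ splits into $\pi\neq\{B\}$ at rate $\int\kappa_{\bs}(\pi)\nu(\dd\bs)$. As $\kappa_{\bs}$ is symmetric in the coordinates of $\bs$, we may replace $\nu$ by $\nu_k^\downarrow$ here. Thus $\Pi$ is the homogeneous fragmentation with dislocation measure $\nu_k^\downarrow$.

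Suppose that at time $t$ walker $j$ has spent time $u$ on its current spine, whose mass is $m$ and whose processes we denote by $M$ and $Z$. Given the spines and walker $j$, every other walker is on this spine at time $t$ with probability $mM(u)$. Hence $X_j(t)=mM(u)$ almost surely. The walker is at distance $m^\alpha Z(u)$ from the base, so its height increases at speed $(mM(u))^\alpha=X_j(t)^\alpha$ for almost every $t$. This gives the first condition in (\ref{deffrag}). The second holds because each spine has positive mass and is therefore entered by some walker, so that $\bigcup_j[[\rho,U_j]]$ contains all marked points. Finally, (\ref{empirical}) identifies the measure.
\end{proof}

\section{Almost sure convergence}
\label{sec:cv}

\subsection{Finite subtrees and their edge-lengths}

In the growth algorithm, give label $j$ to the node created at step $j$. Order the $k$ edges above it, with the upper half of the subdivided edge first. Let $\mathbb H_n$ be the set of labelled ordered trees that can be produced in $n$ steps. The last step is undone by removing node $n$ and the $k-1$ leaves created with it, so an element of $\mathbb H_n$ determines the whole sequence of chosen edges. The algorithm therefore produces a uniform element of $\mathbb H_n$, and
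\begin{equation}\label{count}
\#\mathbb H_n=\prod_{j=0}^{n-1}(kj+1)=\frac{\Gamma(n+\alpha)}{\alpha^n\Gamma(\alpha)}.
\end{equation}

We now grow subtrees of $\T$. Let $R_0$ be the initial spine. For $n\geq1$, let $b_n$ be the marked point at which walker $n$ leaves $R_{n-1}$, and let $R_n$ be the union of $R_{n-1}$ and the $k-1$ spines glued at $b_n$. Let $V_n$ consist of $\rho$, the points $b_1,\dots,b_n$ and the tips of the spines of $R_n$. View $R_n$ as a discrete tree $H_n$ with vertex set $V_n$, in which $b_j$ has label $j$ and the edges above it are ordered by direction. Write $\ell_e$ for the length in $\T$ of an edge $e$ of $H_n$.

The spines at a marked point are always added together, so $b_n$ is interior to an edge of $R_{n-1}$. Hence $H_n$ arises from $H_{n-1}$ by one step of the algorithm, at some edge, and $H_n\in\mathbb H_n$.

Independently of everything above, let $G_0$ have the Gamma$(\alpha)$ law, and let $G_n$ be $G_0$ plus the first $n$ terms of an independent sequence of i.i.d.\ standard exponential variables. Then $G_n$ has the Gamma$(n+\alpha)$ law and $G_n/n\to1$ almost surely.

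\begin{prop}\label{prop:key}
\begin{enumerate}
\item[\rm(i)] The sequence $(H_n,n\geq0)$ has the law of the growth algorithm.
\item[\rm(ii)] Given $H_n$, the $kn+1$ variables $G_n^\alpha\ell_e$ are independent standard exponential variables.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that for all $h\in\mathbb H_n$ and all integers $r_e\geq0$ indexed by the edges of $h$, with sum $r$,
\begin{equation}\label{key}
\E\left[\mathbf 1_{\{H_n=h\}}\prod_e\frac{\ell_e^{\,r_e}}{r_e!}\right]=\frac{\alpha^n\,\Gamma(\alpha)}{\Gamma(n+\alpha+r\alpha)}.
\end{equation}
This suffices. Taking $r=0$ and using (\ref{count}), we see that $H_n$ is uniform on $\mathbb H_n$. Since it determines $H_0,\dots,H_{n-1}$, this gives (i). Next, $\E[G_n^{r\alpha}]=\Gamma(n+\alpha+r\alpha)/\Gamma(n+\alpha)$, so
\[
\E\Big[\prod_e(G_n^\alpha\ell_e)^{r_e}\ \Big|\ H_n=h\Big]=\prod_e r_e!\,.
\]
These are the joint moments of independent standard exponential variables. They determine the law, which gives (ii).

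We prove (\ref{key}) by induction on $n$. The case $n=0$ is the second formula of Lemma \ref{lem:moments}. For $n\geq1$, let $j$ be the label of the node of $h$ next to the root, and let $h_1,\dots,h_k$ be the subtrees above it, each including its edge to that node. Let $B_i$ be the set of labels in $h_i$ and $n_i=\#B_i$, so that $\sum_in_i=n-1$. Node $j$ was created on the root edge, so all smaller labels are in $B_1$. After increasing relabelling, $h_i$ belongs to $\mathbb H_{n_i}$. Let $r_0$ be the exponent of the root edge and $r_i$ the sum of the exponents in $h_i$, and put
\[
a_i=n_i+r_i\alpha,\qquad q=1+a_1+\dots+a_k=n+(r-r_0)\alpha .
\]

Consider the first atom $(t,\bs)$ at which one of the walkers $1,\dots,n$ leaves the initial spine. It marks the lowest node of $R_n$, so the root edge has length $Z(t)$. This node is created by the smallest walker that leaves there. Each of the other walkers $l$ creates its node higher up, in direction $c_l$. Thus $H_n=h$ if and only if
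\begin{enumerate}
\item[(a)] at this atom, $c_j\neq1$ and $c_l=i$ for all $i\in[k]$ and $l\in B_i$;
\item[(b)] for each $i$, the walkers of $B_i$, taken in increasing order, build $h_i$ in the subtree of $\T$ in direction $i$.
\end{enumerate}

We sum over the possible atoms using Mecke's formula \cite[Theorem 4.1]{LP17}, which states that $\E\sum_{x\in\mathcal P}F(x,\mathcal P\setminus\{x\})=\int\E[F(x,\mathcal P)]\lambda(\dd x)$ for $F\geq 0$ and a Poisson process $\mathcal P$ of intensity $\lambda$. Here each atom of the initial spine carries, as a mark, its colours and the randomness of the subtrees glued at it.

Fix an atom $(t,\bs)$ and condition on the uncoloured atoms before it. The probability that none of the $n$ walkers has left earlier and that (a) holds is
\[
M(t-)^n\,(1-s_1)\prod_{i=1}^ks_i^{n_i}.
\]
The $k$ subtrees above the atom, with their colours, are independent copies of the coloured tree $\T$, with lengths multiplied by $(M(t-)s_i)^\alpha$. They are independent of the colours used so far. For $i\geq2$ this is the construction, and for $i=1$ it is the invariance of the Poisson process under the shift by $t$. By the induction hypothesis, condition (b) and the edges of $h_i$ therefore contribute the factor
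\[
(M(t-)s_i)^{r_i\alpha}\,\frac{\alpha^{n_i}\Gamma(\alpha)}{\Gamma(a_i+\alpha)} .
\]
So the left side of (\ref{key}) equals
\[
\int_0^\infty\E\left[\frac{Z(t)^{r_0}}{r_0!}M(t)^q\right]\dd t\ \times\ \int(1-s_1)\prod_{i=1}^ks_i^{a_i}\,\nu(\dd\bs)\ \times\ \prod_{i=1}^k\frac{\alpha^{n_i}\Gamma(\alpha)}{\Gamma(a_i+\alpha)} .
\]
By Lemma \ref{lem:moments}, the first factor is $\Gamma(q)/\Gamma(n+\alpha+r\alpha)$. By (\ref{dirichlet}), the product of the other two is $\alpha^n\Gamma(\alpha)/\Gamma(q)$. This proves (\ref{key}).
\end{proof}

By (i), we can take $T_n$ to be $H_n$, with edges of length $1$. We write $d_n$ for its graph distance on $V_n$, and regard $\mu_n$ as a measure on $V_n\subset\T$.

\subsection{Convergence of the distances}

\begin{lemma}\label{lem:dist}
Almost surely, $\displaystyle\varepsilon_n:=\max_{x,y\in V_n}\big|n^{-\alpha}d_n(x,y)-d(x,y)\big|\longrightarrow0$.
\end{lemma}

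\begin{proof}
Fix $\theta\in(0,1/2]$. If $S$ is a sum of $a$ independent standard exponential variables, then $\E[e^{u(S-a)}]=(e^{-u}/(1-u))^a\leq e^{u^2a}$ for $|u|\leq1/2$. Markov's inequality with $u=\pm\theta$ gives
\[
\mathbb P\big(|S-a|>\theta a+4\theta^{-1}\log n\big)\leq2n^{-4}.
\]
Given $H_n$, Proposition \ref{prop:key}(ii) lets us apply this to $S=G_n^\alpha d(x,y)$ and $a=d_n(x,y)$, for each of the $(kn+2)^2$ pairs of vertices. By the Borel-Cantelli lemma, almost surely for all large $n$,
\[
\big|G_n^\alpha d(x,y)-d_n(x,y)\big|\leq\theta\,d_n(x,y)+4\theta^{-1}\log n\qquad\text{for all }x,y\in V_n .
\]
Divide by $n^\alpha$. The diameter $D$ of $\T$ is finite and $G_n/n\to1$, so $\varepsilon_n\leq\theta(D+\varepsilon_n)+o(1)$. Thus $\limsup_n\varepsilon_n\leq2\theta D$, and we let $\theta\to0$ along a sequence.
\end{proof}

\subsection{Convergence of the measures and conclusion}

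\begin{lemma}\label{lem:fill}
Almost surely, $\Delta_n:=\sup_{x\in\T}d(x,V_n)\to0$ and $\mu_n\to\mu$ weakly on $\T$.
\end{lemma}

\begin{proof}
Every spine is entered by infinitely many walkers. If a spine lies in $R_p$ and a walker $n>p$ leaves it at a marked point $b$, then $b\in V_n$ and the spines glued at $b$ lie in $R_n$. By induction on the generation, $\bigcup_nV_n$ contains all marked points, so it is dense. Since the sets $V_n$ increase and $\T$ is compact, $\Delta_n\to0$.

The point $U_j$ and the $k-1$ leaves added at step $j$ lie in subtrees that meet $R_{j-1}$ only at $b_j$. They are thus within $\Delta_{j-1}$ of $b_j$, and within $2\Delta_{j-1}$ of each other. For continuous $f:\T\to\R$, uniform continuity and Ces\`aro's lemma give
\[
\int f\,\dd\mu_n=\frac1n\sum_{j=1}^nf(U_j)+o(1),
\]
and we conclude by (\ref{empirical}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmain}.} We pass from $(n^{-\alpha}T_n,\mu_n)$ to $(\T,\mu)$ in three steps. Keeping only the vertices gives $(V_n,n^{-\alpha}d_n,\mu_n)$, at GHP distance at most $n^{-\alpha}$. This space is within $\varepsilon_n$ of $(V_n,d,\mu_n)$, as one sees by joining each vertex to its copy with a segment of length $\varepsilon_n$. The last space is a subset of $\T$. Hence
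\[
d_{\mathrm{GHP}}\big((n^{-\alpha}T_n,\mu_n),(\T,\mu)\big)\leq n^{-\alpha}+\varepsilon_n+\max\big(\Delta_n,d_{\mathrm P}(\mu_n,\mu)\big),
\]
which tends to $0$ almost surely by Lemmas \ref{lem:dist} and \ref{lem:fill}. By Section \ref{sec:limit}, the limit is a compact $k$-ary tree, its measure is carried by the leaves, and it is the announced fragmentation tree.

This proves the theorem for our version of $(T_n)$. In a Polish space, the convergence of a sequence is a measurable event and the limit is a measurable function of the sequence. So every version of $(T_n)$ converges almost surely after rescaling, to a limit $(\T_k,\mu_k)$ distributed as $(\T,\mu)$. \qed

\end{document}
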